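\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{enumerate}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Realizations of 1-motives]{A short proof of the comparison theorem for realizations of 1-motives}
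\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{1-motives, Voevodsky motives, mixed Hodge structures.}
\subjclass[2020]{Primary 14F42; Secondary 14C30.}

\begin{abstract}
Vologodsky proved that the $l$-adic and the integral Hodge realizations of \'etale Voevodsky motives restrict on 1-motives to Deligne's realizations, as DG quasi-functors, and that the Hodge realization commutes with $LAlb_\bQ$. We give a short proof of the whole theorem. It uses no resolution of 1-motives by motives of varieties. Semi-abelian varieties are reduced to $\bG_m$ by an isogeny, and general 1-motives are treated by comparing two extension classes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results.}
Fix a subfield $k\subset\bC$. A 1-motive over $k$ gives rise to a mixed Hodge structure in two ways. One is Deligne's explicit construction $T^{Hodge}_\bZ$ (\cite{d3}, \S 10.1). The other is to view the 1-motive as an \'etale Voevodsky motive, by the embedding $Tot_\bZ$ of Barbieri-Viale and Kahn \cite{bk}, and then to apply the Hodge realization $R^{Hodge}_\bZ$. The latter is due to Huber \cite{hu} with rational coefficients and to Vologodsky \cite{vol} with integral ones. Rationally, $Tot$ and its Hodge-theoretic counterpart $\overline{Tot}$ have left adjoints $LAlb_\bQ$ and $\overline{LAlb}_\bQ$. So there are two squares of functors:
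\begin{equation}\label{sq1}
\vcenter{\xymatrix@C=3.5pc{
D^b(\cM_1(k))\ar[r]^-{Tot_\bZ}\ar[d]_{T^{Hodge}_\bZ} & DM^{\eff}_{\gm,\et}(k;\bZ)\ar[d]^{R^{Hodge}_\bZ}\\
D^b(MHS_1^\bZ)\ar[r]^-{\overline{Tot}_\bZ} & D^b(MHS^\bZ_{\eff}),}}
\end{equation}
\begin{equation}\label{sq2}
\vcenter{\xymatrix@C=3.5pc{
DM^{\eff}_{\gm,\et}(k;\bQ)\ar[r]^-{LAlb_\bQ}\ar[d]_{R^{Hodge}_\bQ} & D^b(\cM_1(k)\otimes\bQ)\ar[d]^{T^{Hodge}_\bQ}\\
D^b(MHS^\bQ_{\eff})\ar[r]^-{\overline{LAlb}_\bQ} & D^b(MHS_1^\bQ).}}
\end{equation}
Theorem 3 of \cite{vol} says that both squares commute, even on the level of DG categories, and that so does the $l$-adic analogue of (\ref{sq1}). It implies Deligne's conjecture on 1-motives up to isogeny. We give a new proof of this theorem, restated as Theorem \ref{main} in \S\ref{statement}.

\subsection{Proofs.}
The hard part of \cite{vol} is (\ref{sq1}). There a 1-motive is approximated, functorially, by a truncated Eilenberg--MacLane complex, and the comparison map is assembled from three quasi-isomorphisms of chain complexes. The argument relies on the Suslin--Voevodsky comparison theorem and on the generalized Roitman theorem. Ayoub and Barbieri-Viale (\cite{abv}, \S 8) later obtained the rational form of (\ref{sq1}) in the course of identifying 1-motives with a subcategory of Nori motives.

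Our proof uses none of these tools. It has two steps.

First, for a semi-abelian variety $G$, we show that the natural map from $H_1(G)$ to the realization of $G$ is bijective. By the Kummer sequence, its reduction modulo a prime $p$ is an endomorphism of the group $G[p]$ of $p$-torsion points, natural in $G$. For $\bG_m$ this endomorphism is injective. Any point of order $p$ of $G$ can be identified with a root of unity in an isogenous quotient of $G\times\bG_m$, so it is injective for every $G$.

Second, both realizations of a 1-motive $[\Lambda\to G]$ are now extensions of $\Lambda$ by $H_1(G)$. For weight reasons an isomorphism between such extensions is unique, and hence functorial. It therefore suffices to find one when $\Lambda=\bZ$. If $1\in\bZ$ maps to $g\neq0$, both extensions are the relative homology $H_1(G,\{0,g\})$.

Proofs of (\ref{sq2}), given (\ref{sq1}), can be found in \cite{bk}, \cite{vol} and \cite{abv}. As in the first two, our inputs are the Lefschetz $(1,1)$ theorem and the algebraic computation in \cite{bk} of $LAlb_\bQ$ of a smooth projective variety. We need only the ranks in that computation: the comparison map is injective by functoriality, and then bijective by counting dimensions. Thus we do not have to show that $LAlb_\bQ$ commutes with base change, or that the realization respects Chern classes.

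Several ingredients have precedents. With rational coefficients, the Betti realization of a commutative group scheme is computed in (\cite{ahp}, Proposition 5.1). The description of 1-motives by relative homology is classical; see \cite{c}, (\cite{abv}, \S 5) for curves, and \cite{hw} for pairs $(G,S)$ as below. Lemma \ref{relative} is a form of this description, and the argument with invariant forms in its proof is the one in (\cite{vol}, \S 3.8). Lemma \ref{heart} is an easy case of (\cite{vol1}, Theorem 1), which we prove directly by the usual truncation argument. The $l$-adic statement is a direct computation, here as in \cite{vol}.

\subsection{Guide to the paper.}
Section \ref{real} recalls the functors in the theorem, states the facts we quote, and proves the two lemmas. The realization functors are those constructed in (\cite{vol}, \S 2). We do not repeat their construction, and we use nothing from \cite{vol} beyond it. The theorem is proved in Section \ref{proofs}.

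\section{Realizations of motives}\label{real}

Throughout, $k$ has characteristic $0$ and $A$ is a subring of $\bQ$.

\subsection{DG categories.}\label{dg}
We use DG quasi-functors as in (\cite{dri}, \S 16). For an exact category $\cE$, the DG category $D^b_{dg}(\cE)$ is the DG quotient of the category of bounded complexes by the acyclic ones.

\begin{lm}\label{heart}
Let $\cE$ be a small $A$-linear exact category with torsion-free $\Hom$ groups, and let $\cD$ be the derived DG category, bounded or not, of an $A$-linear abelian category $\cB$. Suppose that quasi-functors $\cF,\cF':D^b_{dg}(\cE)\to\cD$ send the objects of $\cE$ to complexes with cohomology only in degree $0$. Then every isomorphism between the functors $H^0\cF,H^0\cF':\cE\to\cB$ extends to an isomorphism $\cF\simeq\cF'$.
\end{lm}

\begin{proof}
Bounded complexes form the pretriangulated hull of $\cE$. By the universal properties of this hull (\cite{k}, \S 4.5) and of the DG quotient (\cite{dri}, 1.6.2), restriction of quasi-functors to $\cE$ is fully faithful. So we compare the restrictions. Let $\cH\subset\cD$ be the full DG subcategory on their values. Its $\Hom$ complexes have no negative cohomology. Applying $\tau_{\leq0}$ to them gives a DG subcategory $\cH'\subset\cH$.

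As the $\Hom$ groups of $\cE$ are flat, $\cF|_\cE$ is an $\cE$-$\cH$-bimodule $P$ such that $P(-,E)$ is quasi-isomorphic to $\Hom_\cH(-,\cF E)$ for each $E\in\cE$. Then $\tau_{\leq0}P$ is an $\cE$-$\cH'$-bimodule, and $\tau_{\leq0}P(-,E)$ is quasi-isomorphic to $\Hom_{\cH'}(-,\cF E)$. Hence both arrows in
$$
H^0(P)\otimes^L_{\cH'}\cH\longleftarrow(\tau_{\leq0}P)\otimes^L_{\cH'}\cH\longrightarrow P
$$
are quasi-isomorphisms. The left-hand term depends only on $H^0\cF$, because $H^0(P)(K,E)=\Hom_\cB(H^0K,H^0\cF E)$. The same holds for $\cF'$, and the lemma follows.
\end{proof}

\subsection{\'Etale Voevodsky motives.}\label{mot}
Let $D\cM^{\eff}_{\gm,\et}(k;A)$ be the DG category of effective geometric \'etale motives, and $DM^{\eff}_{\gm,\et}(k;A)$ its homotopy category. The motive of a smooth variety $X$ is $A_{tr}[X]$.

A semi-abelian variety, a lattice or a finite commutative group scheme $H$ represents a homotopy invariant \'etale sheaf with transfers $\underline H$. If $G$ is semi-abelian, $Id\in\underline G(G)$ defines the summation map
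$$s_G:\bZ_{tr}[G]\to\underline G,$$
which is natural for homomorphisms. We quote three basic facts.
\begin{enumerate}
\item[(V1)] The degree and $s_{\bG_m}$ give an isomorphism of motives $\bZ_{tr}[\bG_m]\simeq\bZ\oplus\underline{\bG}_m$ (\cite{mvw}, Theorem 4.1 and its proof).
\item[(V2)] For $Y$ smooth and $n\geq1$, the morphism $\bQ_{tr}[\bP^1_Y]\to\bQ_{tr}[\bP^n_Y]$ given by a line has a left inverse (the projective bundle formula, \cite{v}, 3.5.1).
\item[(V3)] The motives of smooth projective varieties generate $DM^{\eff}_{\gm,\et}(k;\bQ)$ as a thick subcategory (\cite{v}, 3.5.5).
\end{enumerate}

\subsection{Hodge realization.}\label{hr}
Let $MHS^A_{\eff}$ be the category of polarizable mixed $A$-Hodge structures with $F^1=0$. The torsion-free objects of type $\{(0,0),(0,-1),(-1,0),(-1,-1)\}$ form a full subcategory $MHS^A_1$. Its inclusion induces $\overline{Tot}_A$ on derived DG categories.

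For $k=\bC$, the quasi-functor
$$R^{Hodge}_A:D\cM^{\eff}_{\gm,\et}(k;A)\to D^b_{dg}(MHS^A_{\eff})$$
is defined as the extension to motives of the functor sending a smooth variety with a normal crossings compactification to the dual of its mixed Hodge complex (\cite{vol}, \S 2.8). Like the Hodge complex, it commutes with extension of coefficients from $\bZ$ to $A$. For $k\subset\bC$ one first applies the base change functor $f^*$ to $\bC$. We write
$$h_i(N)=H^{-i}(R^{Hodge}_A(N)).$$
These Hodge structures are finitely generated over $A$, and a distinguished triangle of motives gives a long exact sequence of them.

Over $\bC$ we use only the following two properties, in which singular homology carries Deligne's mixed Hodge structure.
\begin{enumerate}
\item[(H1)] For smooth $X$ we have $h_i(A_{tr}[X])=H_i(X,A)$, naturally in $X$.
\item[(H2)] If $S\subset X$ is a finite set of closed points, then
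$$h_1\bigl(\cone(\bZ_{tr}[S]\to\bZ_{tr}[X])\bigr)\simeq H_1(X,S),$$
compatibly with the maps from $H_1(X)$ and to $H_0(S)$.
\end{enumerate}
Both hold by definition. Indeed, Deligne defines the mixed Hodge structure of a smooth variety by its Hodge complex (\cite{d2}, \S 3.2), and that of a pair by the cone of the morphism of Hodge complexes (\cite{d3}, \S 8.3).

\subsection{\'Etale realization.}\label{er}
Let $k$ have finite \'etale homological dimension, and let $l$ be a prime. The quasi-functor $R^{\et}_{\bZ/l^{\cdot}}$ takes values in the derived DG category of inverse systems $(N_m)$, where $N_m$ is a discrete $Gal(\overline k/k)$-module over $\bZ/l^m$. On a complex $K$ of presheaves with transfers it is defined by
\begin{equation}\label{defet}
R^{\et}_{\bZ/l^{\cdot}}(K)=C^{\Delta}(K)(\overline k)\otimes^L\bZ/l^{\cdot},
\end{equation}
where $C^\Delta$ is the Suslin complex (\cite{vol}, \S 2.9).

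\subsection{1-motives.}\label{onem}
Let $\cM_1(k)$ be the exact category of 1-motives $M=[\Lambda\xrightarrow{u}G]$, with $\Lambda$ a lattice and $G$ semi-abelian. Its $\Hom$ groups are torsion-free. The quasi-functor
$$Tot_\bZ:D^b_{dg}(\cM_1(k))\to D\cM^{\eff}_{\gm,\et}(k;\bZ)$$
sends $M$ to the complex $\underline\Lambda\to\underline G$ in degrees $0,1$, which we identify with $\cone(u)[-1]$. Tensoring with $A$ gives $Tot_A$. It is a full embedding, and its image contains the motives of smooth varieties of dimension $\leq1$ (\cite{bk}, Theorem 2.1.2; \cite{o} for $A=\bQ$).

For $k\subset\bC$ there is a natural isomorphism
\begin{equation}\label{bc}
f^*Tot_\bZ(M)\simeq Tot_\bZ(M_\bC).
\end{equation}
To see this, write $\bC$ as the filtered union of its smooth $k$-subalgebras $B$. A smooth complex variety $X$ has compatible smooth models $X_B$ for large $B$, and $f^*$ is induced by the exact functor on presheaves with transfers given by $(f^*K)(X)=\varinjlim K(X_B)$. This functor sends $\underline\Lambda$ and $\underline G$ to $\underline{\Lambda_\bC}$ and $\underline{G_\bC}$, because $\Lambda$ and $G$ are locally of finite type. It also sends $s_G$ to $s_{G_\bC}$.

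Barbieri-Viale and Kahn construct a left adjoint $LAlb_\bQ$ of $Tot_\bQ$. For $X$ smooth and projective over $k$, they show that the homology of $LAlb_\bQ(\bQ_{tr}[X])$ in $\cM_1(k)\otimes\bQ$ is
\begin{equation}\label{lalbx}
[\bZ[\pi_0(X)]\to0],\qquad[0\to Alb_X],\qquad[0\to NS_X^*]
\end{equation}
in degrees $0,1,2$, and vanishes in other degrees (\cite{bk}, Theorem 9.2.2 and Corollary 9.2.3; see also \S 0.5 there). Over $\overline k$, these are the free group on the components of $X_{\overline k}$, the product of the Albanese varieties of these components, and the torus with character group $NS(X_{\overline k})/\text{torsion}$. This result does not involve realizations.

We now recall Deligne's realizations (\cite{d3}, 10.1.3 and 10.1.5). The inverse system $T^{\et}_{\bZ/l^{\cdot}}(M)$ consists of the Galois modules
\begin{equation}\label{tn}
\{(\lambda,g)\in\Lambda(\overline k)\times G(\overline k):u(\lambda)=ng\}\,\big/\,\{(n\lambda,u(\lambda))\},\qquad n=l^m,
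\end{equation}
with transition maps $(\lambda,g)\mapsto(\lambda,lg)$. For $k=\bC$, let $\fg$ be the Lie algebra of $G$ and $G_t\subset G$ the maximal torus. Set
$$T(M)=\{(\lambda,v)\in\Lambda\times\fg:u(\lambda)=\exp(v)\}.$$
This is an extension of $\Lambda$ by $\ker(\exp)=H_1(G)$. It is an object of $MHS_1^\bZ$, with
$$W_{-1}=H_1(G,\bQ),\qquad W_{-2}=H_1(G_t,\bQ),\qquad F^0=\ker(T(M)\otimes\bC\to\fg).$$
For $k\subset\bC$ put $T^{Hodge}_A(M)=T(M_\bC)\otimes A$. These functors are exact, and are applied termwise to complexes.

Let $k=\bC$, and let $S\subset G$ be a finite set containing $0$. Let $\Lambda_S\subset H_0(S)$ be the group of $0$-cycles of degree $0$ on $S$. Summation in $G$ defines a 1-motive $M_S=[\Lambda_S\to G]$. For a 1-chain $\gamma$ in $G$, let $\int_\gamma\in\fg$ be integration over $\gamma$, viewed as a linear form on the space $\fg^*$ of invariant 1-forms.

\begin{lm}\label{relative}
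The map $\gamma\mapsto(\partial\gamma,\int_\gamma)$ is an isomorphism of mixed Hodge structures $H_1(G,S)\iso T(M_S)$. In particular, taking $S=\{0\}$, we have $H_1(G)=T([0\to G])$ as Hodge structures.
\end{lm}

\begin{proof}
If $\gamma$ is a path, $\int_\gamma$ is the difference of the endpoints of a lift of $\gamma$ to $\fg$. So our map is a morphism of extensions of $\Lambda_S$ by $H_1(G)$, and is therefore bijective. The exact sequence
$$0\to H_1(G_t)\to H_1(G)\to H_1(G/G_t)\to0$$
has first term of type $(-1,-1)$ and last term of weight $-1$, while $\Lambda_S$ has type $(0,0)$. Hence the weight filtrations agree, and $\dim F^1H^1(G)=\dim G$.

It remains to compare $F^0$. Let $\Omega$ be the space of 1-forms on $G$ with logarithmic poles at infinity. It does not depend on the compactification, and it maps isomorphically to $F^1H^1(G)$ (\cite{d2}, \S 3.2). Translations preserve $\Omega$ and act trivially on $H^1(G)$. Thus $\Omega\subset\fg^*$, and $\Omega=\fg^*$ by dimension. Since $\dim S=0$, we also have $F^1H^1(G,S)=\Omega$, paired with relative cycles by integration. The annihilator of this space is $F^0H_1(G,S)$, which is therefore the kernel of $\int:H_1(G,S)\otimes\bC\to\fg$.
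\end{proof}

\section{Proofs}\label{proofs}

\subsection{The functor $\overline{LAlb}_\bQ$.}\label{lalb}
Let $V\in MHS^\bQ_{\eff}$. Define $V_{\leq1}$ to be the quotient of $V/W_{-3}V$ by the sum of the simple subobjects of $Gr^W_{-2}V$ that are not isomorphic to $\bQ(1)$. Polarizable pure Hodge structures are semisimple and the functors $Gr^W_j$ are exact. So $V_{\leq1}$ is the largest quotient of $V$ in $MHS_1^\bQ$, and $V\mapsto V_{\leq1}$ is an exact left adjoint of the inclusion. Applied termwise, it gives the left adjoint $\overline{LAlb}_\bQ$ of $\overline{Tot}_\bQ$. In particular,
\begin{equation}\label{exact}
H_i(\overline{LAlb}_\bQ(K))=H_i(K)_{\leq1}.
\end{equation}

\subsection{The main theorem.}\label{statement}

\begin{Th}[Vologodsky]\label{main}
\leavevmode
\begin{enumerate}[(a)]
\item If $k$ has characteristic $0$ and finite \'etale homological dimension, then for every prime $l$ there is an isomorphism of DG quasi-functors
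\begin{equation}\label{etc}
T^{\et}_{\bZ/l^{\cdot}}\simeq R^{\et}_{\bZ/l^{\cdot}}\circ Tot_\bZ.
\end{equation}
\item For every subfield $k\subset\bC$ and every subring $A\subset\bQ$ there is an isomorphism of DG quasi-functors
\begin{equation}\label{hodge1}
\overline{Tot}_A\circ T^{Hodge}_A\simeq R^{Hodge}_A\circ Tot_A.
\end{equation}
Moreover, the morphism
\begin{equation}\label{hodge2}
\overline{LAlb}_\bQ\circ R^{Hodge}_\bQ\to T^{Hodge}_\bQ\circ LAlb_\bQ,
\end{equation}
obtained by adjunction from (\ref{hodge1}) and the unit $\eta:Id\to Tot_\bQ\circ LAlb_\bQ$, is an isomorphism.
\end{enumerate}
\end{Th}

\subsection{Proof of (\ref{etc}).}
Let $M=[\Lambda\xrightarrow{u}G]$. Since $\underline\Lambda$ and $\underline G$ are homotopy invariant, $C^\Delta(Tot_\bZ M)(\overline k)$ is naturally quasi-isomorphic to $\Lambda(\overline k)\to G(\overline k)$. By (\ref{defet}), $R^{\et}_{\bZ/l^{\cdot}}(Tot_\bZ M)$ is then the inverse system of the cones of multiplication by $n=l^m$ on this complex:
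$$
\Lambda(\overline k)\xrightarrow{\ (n,\,u)\ }\Lambda(\overline k)\oplus G(\overline k)\xrightarrow{\ u-n\ }G(\overline k).
$$
The terms are in degrees $-1,0,1$, and the transition maps on them are $l$, $1\oplus l$ and $1$. The first arrow is injective because $\Lambda(\overline k)$ is torsion-free. The second is surjective because $G(\overline k)$ is divisible. The cohomology in the middle is (\ref{tn}). Lemma \ref{heart} now gives (\ref{etc}). \qed

\subsection{Realization of a semi-abelian variety.}\label{semiab}
In this subsection and the next, $k=\bC$ and $A=\bZ$.

Let $\Phi$ be a finitely generated abelian group. Its elements are morphisms $\bZ\to\underline\Phi$ to the constant sheaf, so there is a natural map $\Phi\to h_0(\underline\Phi)$. We have
\begin{equation}\label{const}
\Phi\iso h_0(\underline\Phi),\qquad h_i(\underline\Phi)=0\quad\text{for }i\neq0,
\end{equation}
where $\Phi$ has type $(0,0)$. For free $\Phi$ this is (H1) for a point, and the general case follows from a two-term free resolution.

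\begin{pr}\label{key}
Let $G$ be a semi-abelian variety. Then $h_i(\underline G)=0$ for $i\neq1$, and $s_G$ induces an isomorphism of mixed Hodge structures
$$a_G:H_1(G)\iso h_1(\underline G).$$
\end{pr}

\begin{proof}
For a prime $p$, consider the Kummer sequence of \'etale sheaves
$$0\to\underline{G[p]}\to\underline G\xrightarrow{\ p\ }\underline G\to0.$$
By (\ref{const}) and the long exact sequence, multiplication by $p$ is surjective on $h_i(\underline G)$ for $i\neq1$. These groups are finitely generated and $p$ is arbitrary, so they vanish. What is left of the long exact sequence is
$$0\to h_1(\underline G)\xrightarrow{\ p\ }h_1(\underline G)\to G[p]\to0.$$
Thus $h_1(\underline G)$ is free of finite rank, and $h_1(\underline G)/p\simeq G[p]$ naturally in $G$. The same is true of $H_1(G)\subset\fg$, by the map $v\mapsto\exp(v/p)$. So the reduction of $a_G$ modulo $p$ is an endomorphism $e_G$ of the finite group $G[p]$, natural in $G$. It suffices to show that $e_G$ is injective for every $p$. Indeed, $a_G$ is then bijective, and a bijective morphism of mixed Hodge structures is an isomorphism.

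For $G=\bG_m$, injectivity follows from (V1). In general, let $x\in G$ and $\zeta\in\bG_m$ be points of order $p$, and form the semi-abelian variety
$$G'=(G\times\bG_m)/\langle(x,\zeta^{-1})\rangle.$$
The natural homomorphisms $i:G\to G'$ and $j:\bG_m\to G'$ are injective, and $i(x)=j(\zeta)$. By naturality,
$$i(e_G(x))=e_{G'}(i(x))=e_{G'}(j(\zeta))=j(e_{\bG_m}(\zeta))\neq0.$$
Hence $e_G(x)\neq0$.
\end{proof}

\subsection{Realization of a 1-motive.}\label{ext}
For $M=[\Lambda\xrightarrow{u}G]$ put
$$E(M)=h_0(Tot_\bZ M)=h_1(\cone(u)).$$
Apply (\ref{const}) and Proposition \ref{key} to the triangle $\underline\Lambda\to\underline G\to\cone(u)$. We find that
\begin{equation}\label{vanish}
h_i(Tot_\bZ M)=0\quad\text{for }i\neq0,
\end{equation}
and we obtain the upper row of the diagram below. The lower row comes from Lemma \ref{relative}. Both are exact sequences of mixed Hodge structures, functorial in $M$.
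\begin{equation}\label{rows}
\vcenter{\xymatrix{
0\ar[r]&H_1(G)\ar[r]\ar@{=}[d]&E(M)\ar[r]\ar@{-->}[d]^{\Theta_M}&\Lambda\ar[r]\ar@{=}[d]&0\\
0\ar[r]&H_1(G)\ar[r]&T(M)\ar[r]&\Lambda\ar[r]&0}}
\end{equation}

\begin{pr}\label{theta}
There is a unique isomorphism of mixed Hodge structures $\Theta_M$ making (\ref{rows}) commute. It is natural in $M$.
\end{pr}

\begin{proof}
Let $\phi:M\to M'=[\Lambda'\to G']$ be a morphism, and suppose that $\Theta_M$ and $\Theta_{M'}$ are given. The difference $\Theta_{M'}E(\phi)-T(\phi)\Theta_M$ vanishes on $H_1(G)$ and has image in $H_1(G')$. So it comes from a morphism of Hodge structures $\Lambda\to H_1(G')$. Such a morphism is zero, since $\Lambda$ has weight $0$ and $H_1(G')$ is torsion-free with negative weights. This proves naturality and, for $\phi=Id$, uniqueness.

Existence means that the two rows have the same class in $\Ext^1(\Lambda,H_1(G))$. This can be checked after pullback to $\bZ\lambda$, for $\lambda$ in a basis of $\Lambda$. By functoriality, the pullbacks are the two rows attached to $[\bZ\lambda\to G]$. We may therefore assume that $\Lambda=\bZ$.

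If $u=0$, then $M=[\bZ\to0]\oplus[0\to G]$ and both rows split. Otherwise $M=M_S$ with $S=\{0,u(1)\}$. Consider the commutative square of sheaves
$$
\xymatrix{
\bZ_{tr}[S]\ar[r]\ar[d]_{[x]\mapsto[x]-[0]}&\bZ_{tr}[G]\ar[d]^{s_G}\\
\underline{\Lambda_S}\ar[r]^{u}&\underline G.}
$$
Take the cones of the horizontal arrows and apply $h_1$. By (H2), we get a morphism of Hodge structures $H_1(G,S)\to E(M)$. It is the identity on the subobject $H_1(G)$ and on the quotient $\Lambda_S$, so it is an isomorphism of extensions. Lemma \ref{relative} gives an isomorphism of extensions $H_1(G,S)\to T(M)$. Together they give $\Theta_M$.
\end{proof}

\subsection{Proof of (\ref{hodge1}).}
Let $k\subset\bC$ and $A\subset\bQ$ be arbitrary, and let $M\in\cM_1(k)$. By (\ref{bc}) and (\ref{vanish}), the complex $R^{Hodge}_A(Tot_AM)$ has cohomology only in degree $0$, equal to $E(M_\bC)\otimes A$. Proposition \ref{theta} identifies this with $T^{Hodge}_A(M)$, naturally on $\cM_1(k)$ and hence, by linearity, on $\cM_1(k)\otimes A$. Lemma \ref{heart} extends the identification to (\ref{hodge1}). \qed

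\subsection{Proof that (\ref{hodge2}) is an isomorphism.}
Coefficients are now rational. By (\ref{exact}) and (\ref{hodge1}), we must show that for every motive $N$ over $k$ the maps
$$\alpha_i:h_i(N)_{\leq1}\to h_i(Tot_\bQ LAlb_\bQ N)\simeq T^{Hodge}_\bQ(H_i(LAlb_\bQ N))$$
induced by $\eta$ are bijective. The motives with this property form a thick subcategory. By (V3) we may take $N=\bQ_{tr}[X]$ with $X$ smooth and projective.

For a finite extension $k'/k$, the motive of $X$ is a direct summand of the motive of the $k$-scheme $X\otimes_kk'$. Take $k'$ large and replace $X$ by a component of $X\otimes_kk'$. We may thus assume that $X$ is a geometrically connected $k'$-variety with a $k'$-point, and that its geometric N\'eron--Severi group is generated by very ample line bundles $L_1,\dots,L_r$ on $X$. We still regard $N$ as a motive over $k$. So
$$X_\bC=\coprod_\sigma X_\sigma,\qquad h_i(N)=\bigoplus_\sigma H_i(X_\sigma),$$
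where $\sigma$ runs over the $k$-embeddings of $k'$ in $\bC$.

\smallskip
\emph{The source and the target of $\alpha_i$ have the same dimension.}
The Hodge structure $H_i(X_\bC)$ is pure of weight $-i$. Its quotient $H_i(X_\bC)_{\leq1}$ is therefore zero for $i>2$, and is all of $H_i(X_\bC)$ for $i=0,1$. For $i=2$ it is dual to the space of Hodge classes in $H^2(X_\bC)$. By the Lefschetz $(1,1)$ theorem, that space is $NS(X_\bC)\otimes\bQ=NS(X_{\overline k})\otimes\bQ$. So the dimensions for $i=0,1,2$ are
$$\#\pi_0(X_{\overline k}),\qquad2\dim Alb_X,\qquad\operatorname{rank}NS(X_{\overline k}).$$
These are also the dimensions of the realizations of the 1-motives (\ref{lalbx}).

\smallskip
\emph{The map $\alpha_i$ is injective.}
Let $x=(x_\sigma)\in h_i(N)$ be killed by $h_i(\eta)$. We must show that $x$ vanishes in $h_i(N)_{\leq1}$. Every morphism from $N$ to an object in the image of $Tot_\bQ$ factors through $\eta$, and hence kills $x$. We apply this in each degree.

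For $i=0$, the morphism $N\to\bQ_{tr}[\Spec k']$ is bijective on $h_0$. So $x=0$.

For $i=1$, let $X\to J$ be the Albanese map over $k'$, and let $B$ be the Weil restriction of $J$ to $k$. Then $J$ is canonically a direct factor of $B\otimes_kk'$, and we get a morphism of $k$-schemes $X\to J\to B\otimes_kk'\to B$. Over $\bC$ it becomes
$$\coprod_\sigma X_\sigma\to\coprod_\sigma J_\sigma\to\prod_\sigma J_\sigma,$$
where the last arrow is the inclusion of the factors. It is therefore bijective on $H_1$. By Proposition \ref{key}, the composition $N\to\bQ_{tr}[B]\xrightarrow{s_B}\underline B\otimes\bQ$ is bijective on $h_1$. So $x=0$.

For $i=2$, let $X\to\bP^n_{k'}$ be the embedding given by $L_j$. Compose it with the left inverse $\bQ_{tr}[\bP^n_{k'}]\to\bQ_{tr}[\bP^1_{k'}]$ from (V2). This left inverse is bijective on $h_2$, because the inclusion of a line is. Hence $x$ maps to zero in $h_2(\bQ_{tr}[\bP^n_{k'}])=\bigoplus_\sigma H_2(\bP^n_\bC)$. In other words, $x_\sigma$ is orthogonal to the hyperplane class $c_1(L_{j,\sigma})$, for all $j$ and $\sigma$. These classes span the Hodge classes in $H^2(X_\sigma)$, so $x$ vanishes in $h_2(N)_{\leq1}$.

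\smallskip
Thus every $\alpha_i$ is bijective, and Theorem \ref{main} follows. \qed

\bigskip

{\bf Notation.} $D^b_{dg}$ \S\ref{dg}; $D\cM^{\eff}_{\gm,\et}$, $A_{tr}[X]$, $\underline G$, $s_G$ \S\ref{mot}; $MHS^A_{\eff}$, $MHS^A_1$, $\overline{Tot}_A$, $R^{Hodge}_A$, $f^*$, $h_i$ \S\ref{hr}; $R^{\et}_{\bZ/l^{\cdot}}$ \S\ref{er}; $\cM_1(k)$, $Tot_A$, $LAlb_\bQ$, $T^{\et}_{\bZ/l^{\cdot}}$, $T$, $T^{Hodge}_A$, $M_S$ \S\ref{onem}; $V_{\leq1}$, $\overline{LAlb}_\bQ$ \S\ref{lalb}; $E(M)$, $\Theta_M$ \S\ref{ext}.

\end{document}
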